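\documentclass{amsart}
\usepackage{amssymb, enumitem}
\setenumerate[1]{label=(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption*}{Assumption (H)}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Acal{\mathcal{A}}
\def\Ecal{\mathcal{E}}
\def\Gcal{\mathcal{G}}
\def\Jcal{\mathcal{J}}
\def\d{\mathrm{d}}

\title{Critical multistage epidemics with arbitrarily many stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the multistage SIR epidemic of Antal and Krapivsky, a disease with $K$ stages spreads in a population of size $n$, and each new case inherits the stage of its infector. Simatos proved that for fixed $K$ the critical epidemic converges to a diffusion driven by its first coordinate. We remove the restriction that $K$ be fixed. As $K\to\infty$ the randomness collapses to a single number: the epidemic follows an explicit curve, up to a random shift in time. In the strictly critical case we find the order of the outbreak size uniformly in $n$, $K$ and the number of initial cases, and its exact asymptotics as soon as $2^K\gg\log n$. From one initial case, the outbreak undergoes transitions when $K$ is near $\log_2\log n$, of order $\sqrt{\log n}$, and of order $\log n$.
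\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{A multistage model}

Antal and Krapivsky~\cite{AK} introduced the following extension of the SIR epidemic. A disease with $K$ stages spreads among $n$ individuals. An individual in stage $k$ moves on to stage $k+1$ at rate one, and is removed when it leaves stage $K$. Also at rate one, it contacts a uniformly chosen member of the population, who catches the disease in stage $k$ if susceptible. The stage is thus inherited, like a number of mutations, and each stage taken on its own is critical. We start from $m$ individuals in stage one and denote by $Z$ the outbreak size, that is, the number of individuals ever infected.

\subsection*{Scaling limits}

For $K=1$ the critical behavior goes back to von Bahr and Martin-L\"of~\cite{BM}, Martin-L\"of~\cite{ML} and Aldous~\cite{Al}. The closest earlier work is that of Simatos~\cite{Si}, who treated every fixed $K$, with rates allowed to vary in a critical window. If $m$ is of order $\tau=n^{1/(K+2)}$, then stage $k$ contains of the order of $\tau^k$ individuals at times of order $\tau$, and the rescaled process converges to a diffusion in which only the first coordinate has a Brownian term~\cite[Theorem~2.1]{Si}. Moreover, $Z/n^{(K+1)/(K+2)}$ converges weakly to the terminal value of the last coordinate~\cite[Theorem~2.3]{Si}. The same paper gives scaling limits for larger and smaller $m$.

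In an infinite population the model is a decomposable critical branching process, on which see~\cite{AK,BKA,FN}. A growing number of stages has been considered for models in which the stages serve to shape the infectious period, as in~\cite{TGR}. We know of no scaling limit for the present model in which $K$ grows with $n$. The results of~\cite{Si} are not uniform in $K$, and their scale $n^{1/(K+2)}$ no longer diverges when $K$ is of order $\log n$.

\subsection*{Presentation and discussion of the main results}

Take all rates equal to one, and let $K$ and $m$ depend on $n$. Our first result is the counterpart for $K\to\infty$ of the two theorems of Simatos. Suppose that $\tau=n^{1/(K+2)}\to\infty$ and $m/\tau\to a\in(0,\infty)$. The outbreak then takes place around a time $\tau t_n$ with $t_n\sim K/e$. The number of individuals infected by time $\tau(t_n+t)$, divided by $n^{(K+1)/(K+2)}$, converges to
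\begin{equation}\label{eq:intro}
\frac{2e\,W\exp(et)}{2+W\exp(et)},\quad\text{where}\quad W=\frac ea\int_0^\infty\exp(-es)F(s)\,\d s
\end{equation}
and $F$ is a Feller diffusion started at $a$. In particular $Z\sim 2e\,n^{(K+1)/(K+2)}$.

We then turn to arbitrary $K$ and $m$. Let $\xi$ be the maximum of $m$ independent standard exponential variables, and put
\begin{equation}\label{eq:Lambda}
\Lambda=\min\bigg\{1,\ e\min_{0\le j\le K}\Big(\frac{\exp(2^j\xi)}{n}\Big)^{1/(K+1-j)}\bigg\}.
\end{equation}
We couple $\xi$ with the epidemic so that $Z$ is of order $n\Lambda$, uniformly in $n$, $K$ and $m$. If $m=o(n)$ and $2^K\log(1+m)\gg\log n$, we also obtain the constant and the whole trajectory. For $m=1$ there are five regimes:
\begin{description}
\item[$1\ll 2^K\ll\log n$] $\log Z\sim2^K\xi$, as in an infinite population;
\item[$2^K\asymp\log n$] $Z$ is a random power of $n$;
\item[$2^K\gg\log n$ and $K=O(\sqrt{\log n})$] $Z=n^{1-o(1)}$, but $Z$ is not concentrated;
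\item[$\sqrt{\log n}\ll K\ll\log n$] $Z$ is concentrated and $Z=o(n)$;
\item[$K\sim\alpha\log n$] $Z/n$ has a positive limit, equal to one exactly when $\alpha\ge1$.
\end{description}

Formula~\eqref{eq:Lambda} has a simple reading. As observed in~\cite{Si}, a stage which receives few individuals passes on about the square of that number. Hence about $\exp(2^j\xi)$ individuals enter stage $j+1$, until this number reaches the threshold $n^{1/(K-j+2)}$ for an epidemic with $K-j$ stages. The minimum in~\eqref{eq:Lambda} is attained at this index.

\subsection*{A complete form of state space collapse}

For fixed $K$, the last coordinates of the limit move on a curve which depends on the entire path of the first one. For large $K$, the first stage stops mattering long before the susceptibles are depleted. The curve becomes deterministic, and the path of the first stage only determines the time at which the curve is traveled.

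A deterministic curve with a random time shift is familiar for supercritical epidemics, see Barbour and Reinert~\cite{BR}, and the factor $2$ in~\eqref{eq:intro} is that of barely supercritical epidemics, see for instance~\cite{JLWH}. Here no stage needs to be supercritical. The growth rate is produced by the length of the chain of stages, depends on $n$, and is random for small $m$. The variable $W$ comes from an additive martingale in the sense of Biggins~\cite{Bi}. Our main tool is another martingale, which predicts the number of infected individuals at a later time, and whose variance can be bounded independently of the number of stages.

\subsection*{Organization of the paper}

Section~\ref{sec:main} states the results. Section~\ref{sec:bp} studies the underlying branching process, with two deterministic lemmas proved in the appendix. Section~\ref{sec:limit} establishes a general scaling limit, which Section~\ref{sec:size} applies to arbitrary initial conditions. Section~\ref{sec:open} lists what remains open.

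\section{Main results}\label{sec:main}

\subsection{Notation}

All parameters may depend on $n$, and limits are taken as $n\to\infty$, possibly along a subsequence. We write $\Rightarrow$ for weak convergence. For random variables, $\sim$ means that the ratio tends to one in probability. Processes are set to zero at negative times. The Feller diffusion with drift $\gamma$ is the solution of $\d F=\gamma F\,\d t+\sqrt{2F}\,\d B$, with $B$ a Brownian motion.

For $\theta\in[0,1]$, let $y_\theta$ be the solution on $\R$ of
\begin{equation}\label{eq:ODE}
y'=(1-\theta y)\Phi_\theta(y),\quad y(u)\sim e^u\text{ as }u\to-\infty,\quad\text{where }\Phi_\theta(y)=\int_0^y\frac{1-w}{1-\theta w}\,\d w.
\end{equation}
The right-hand side is $y+O(y^2)$ near zero, so this solution exists, is unique, and is strictly increasing. Put $p_\theta=\Phi_\theta(y_\theta)$ and $z_\theta=y_\theta(\infty)$. Then
\[ y_0(u)=\frac{2e^u}{2+e^u},\quad p_0=y_0',\quad z_0=2,\qquad y_1(u)=p_1(u)=\frac{e^u}{1+e^u},\quad z_1=1. \]
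For $0<\theta<1$, the functions $1-\theta y_\theta(\theta t)$ and $\theta^2p_\theta(\theta t)$ are the susceptible and infected fractions in the deterministic SIR model with infection rate $1$ and removal rate $1-\theta$. In that case $z_\theta>1$, and $\theta z_\theta$ is the positive root of $1-z=e^{-z/(1-\theta)}$.

\subsection{Model and main results}

Let $a_0(t)$, $a_k(t)$ for $1\le k\le K$, and $a_{K+1}(t)$ count the individuals who are susceptible, in stage $k$, and removed. With $\mathbf e_k$ the unit vectors, the transitions are, for $1\le k\le K$,
\[ \mathbf a\longrightarrow\begin{cases}\mathbf a-\mathbf e_k+\mathbf e_{k+1}&\text{at rate }d_ka_k,\\ \mathbf a-\mathbf e_0+\mathbf e_k&\text{at rate }b_ka_ka_0/n.\end{cases} \]
Initially $a_1=m$ and $a_0=n-m$, with $1\le m<n$. We put $g_k=b_k-d_k$, and call the rates \emph{strictly critical} if $b_k=d_k=1$ for all $k$. Let
\[ x(t)=1-\frac{a_0(t)}n,\qquad I_i(t)=a_1(t)+\dots+a_{K-i}(t),\qquad Z=nx(\infty). \]

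The first theorem allows stage-dependent rates in the critical window of~\cite{Si}. It covers both the intermediate regime of that paper, where $\tau=n^{1/(K+2)}$ and $a<\infty$, and its large regime, where $a=\infty$.

\begin{theorem}[Intermediate and large initial conditions]\label{thm:near}
Assume that $K\to\infty$, and that $\tau\to\infty$ satisfies $\tau\sim(n/m)^{1/(K+1)}$ and $m/\tau\to a\in(0,\infty]$. Assume that $\max_k(|b_k-1|+|d_k-1|)\to0$ and that the numbers $\gamma_{n,k}=\tau g_k$ are uniformly bounded. Assume that $\gamma_{n,1}\to\gamma_1$, that $\max_k\gamma_{n,k}\to\gamma^*$, and that the empirical distribution of $(\gamma_{n,k})_{1\le k\le K}$ converges to $\pi$. Define
\[ \Psi(w)=\int\Big(\frac w{w-\gamma}-\log(w-\gamma)\Big)\pi(\d\gamma),\qquad\mu=\inf\{w>\max(0,\gamma^*):\Psi(w)<0\}, \]
and suppose that $\mu>\max(0,\gamma_1)$. Then there are deterministic $t_n\to\infty$ and random variables $W_n$ such that the following holds, with $A_n(t)=2\mu W_ne^{\mu t}/(2+W_ne^{\mu t})$.
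\begin{enumerate}
\item In probability, $\sup_{t\in\R}|\tau x(\tau(t_n+t))-A_n(t)|\to0$, and $Z\sim2\mu n/\tau$.
\item For every $i\ge0$, in probability and locally uniformly in $t$,
\[ \frac{\tau^{i+2}}n\,a_{K-i}(\tau(t_n+t))-A_n'(t)\prod_{l=K-i+1}^K(\mu-\gamma_{n,l})\to0. \]
\item If $a=\infty$, then $W_n\Rightarrow1$. If $a<\infty$, then
\[ \Big(\frac{a_1(\tau\,\cdot)}\tau,\,W_n\Big)\Rightarrow\Big(F,\ \frac{\mu-\gamma_1}a\int_0^\infty e^{-\mu s}F(s)\,\d s\Big), \]
where $F$ is the Feller diffusion with drift $\gamma_1$ started at $a$.
\end{enumerate}
\end{theorem}

The inequality $\mu\ge\max(0,\gamma_1)$ always holds, so only equality is excluded. For strictly critical rates $\Psi(w)=1-\log w$ and $\mu=e$, which gives~\eqref{eq:intro}. The theorem also says something about the limit in~\cite{Si}. Start that diffusion from $A_1(0)=a>0$, with all other coordinates and all $\gamma_k$ equal to zero. Choosing $n$ large enough for each $K$ shows that its terminal value $A_{K+1}(\infty)$ tends to $2e$ in probability as $K\to\infty$.

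In the remaining statements the rates are strictly critical. The variable $\xi$ is constructed together with the epidemic in Lemma~\ref{lem:cascade}. It satisfies $\P(\xi\le y)=(1-e^{-y})^m$, and $\Lambda$ is given by~\eqref{eq:Lambda}.

\begin{theorem}[Outbreak size for all parameters]\label{thm:size}
For every $\epsilon>0$ there is $C<\infty$ such that, for all $K\ge1$ and all $n>m\ge1$,
\[ \P\big(C^{-1}n\Lambda\le Z\le Cn\Lambda\big)\ge1-\epsilon. \]
\end{theorem}

\begin{theorem}[Arbitrary initial condition]\label{thm:all}
Assume that $m/n\to0$ and
\begin{equation}\label{eq:many}
2^K\log(1+m)/\log n\to\infty.
\end{equation}
Assume that $K^{-1}\log(n/m)\to\omega\in[0,\infty]$, and put $\theta=\min(1,e^{1-\omega})$. Let $\Theta$ be the first time at which $x\ge\Lambda y_\theta(0)$. Then, in probability, $\Lambda\to\theta$,
\[ \sup_{u\in\R}\Big|\frac{x(\Theta+u/\Lambda)}\Lambda-y_\theta(u)\Big|\to0\qquad\text{and}\qquad\frac{I_i(\Theta+u/\Lambda)}{n\Lambda^{i+2}}\to p_\theta(u), \]
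the latter locally uniformly in $u$ for every $i\ge0$. In particular $Z\sim z_\theta\,n\Lambda$.
\end{theorem}

The existence of $\omega$ is no restriction, since one can pass to a subsequence. Condition~\eqref{eq:many} says that the number of stages left after the minimizing index in~\eqref{eq:Lambda} tends to infinity. It implies $K\to\infty$.

\begin{corollary}[One initial case]\label{cor:one}
Let $m=1$, so that $\xi$ is a standard exponential variable. Let $K\to\infty$ and $L=\log n$.
\begin{enumerate}
\item If $2^K/L\to0$, then $2^{-K}\log Z\Rightarrow\xi$.
\item If $2^K/L\to\alpha\in(0,\infty)$, then
\[ \frac{\log Z}L\Rightarrow1-\max_{r\ge0}\frac{1-2^{-r}\alpha\xi}{r+1}, \]
the maximum being over integers.
\item If $2^K/L\to\infty$ and $K/L\to0$, then $Z\sim2n\Lambda$ and $\log Z\sim L$. In this range, $Z$ is asymptotic to a deterministic sequence if and only if $K/\sqrt L\to\infty$. If moreover $\liminf K/\sqrt L>0$, then, with $\varphi(y)=\lceil y\rceil-2^{\lceil y\rceil-y}$,
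\[ Z\sim2e\,n^{K/(K+1)}\exp\Big(-\frac L{K^2}\,\varphi\Big(\log_2\frac L{K\xi}\Big)\Big). \]
\item If $K/L\to\alpha\in(0,\infty]$, then $Z\sim\theta z_\theta n$ with $\theta=\min(1,e^{1-1/\alpha})$.
\end{enumerate}
\end{corollary}

\section{Analysis of the branching process}\label{sec:bp}

\subsection{Construction}

Set $b_k=d_k=1$ for $k>K$, and consider a forest with $m$ roots, which are in stage one at time zero. An individual in stage $k\ge1$ gives birth at rate $b_k$ to a child in stage $k$, and moves to stage $k+1$ at rate $d_k$. Let $\hat a_k(t)$ be the number of individuals in stage $k$. Give each non-root an independent mark, uniform on $[0,1]$.

Call the roots \emph{real}. Call a child born at time $t$ real if it is born in a stage at most $K$, its parent is real, and its mark exceeds $x(t-)$, where $nx(t)$ is the number of real individuals born by time $t$. The real individuals evolve as the epidemic, which we take to be constructed in this way. Thus $a_k\le\hat a_k$ for $1\le k\le K$. For $\eta\in(0,1)$, call an individual \emph{$\eta$-good} if all marks on its ancestral line, its own included, exceed $\eta$. Then
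\begin{equation}\label{eq:good}
\text{if }x(S)\le\eta,\text{ every $\eta$-good individual born by time $S$ in a stage $\le K$ is real.}
\end{equation}

For $j\ge0$, let $\Gcal_j$ be generated by the unmarked forest, each individual being followed until it leaves stage $j$. The roots and the individuals born in stages $1,\dots,j$ are called the \emph{entrants} to stage $j+1$. Let $N_j$ be their number and $s_1,\dots,s_{N_j}$ the times at which they enter stage $j+1$. Let $\Gamma_j$ be the maximum, over the entrants, of the entrance time plus the generation number. Thus $N_0=m$ and $\Gamma_0=0$. Given $\Gcal_j$, the subtrees produced by the entrants from their entrance onwards are independent, and no individual is in a stage $\le j$ after time $\Gamma_j$.

\subsection{Means}

One individual in stage $k$ gives rise, after time $t$, to an expected number
\begin{equation}\label{eq:G}
G_{k,l}(t)=d_k\cdots d_{l-1}\,\big(e^{g_k\cdot}*\dots*e^{g_l\cdot}\big)(t)
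\end{equation}
of individuals in stage $l\ge k$, where $*$ is convolution on $[0,\infty)$. Put $h_k=\sum_{l=k}^KG_{k,l}$, and $h_k=0$ for $k>K$. Then $h_k'=g_kh_k+d_kh_{k+1}$, and $h_k(0)=1$ for $k\le K$. For strictly critical rates,
\[ h_k=H_{K+1-k},\qquad\text{where }H_r(t)=\sum_{i=0}^{r-1}\frac{t^i}{i!}. \]

Suppose that all rates lie in $[1/2,2]$ and that $|g_k|\le C\lambda$ for some $\lambda>0$. Here and below $C$ is a constant which does not depend on $n$ and may change from line to line. By~\eqref{eq:G},
\begin{equation}\label{eq:Gbound}
2^{-i}e^{-C\lambda t}\frac{t^i}{i!}\le G_{k,k+i}(t)\le2^ie^{C\lambda t}\frac{t^i}{i!}.
\end{equation}
In particular $G_{k,k+1}(1/\lambda)\ge1/(C\lambda)$, and the semigroup property gives
\begin{equation}\label{eq:step}
h_{k+1}(t)\le C\lambda\,h_k(t+1/\lambda),\qquad G_{1,l}(t)\le C\lambda\,G_{1,l+1}(t+1/\lambda).
\end{equation}

All our scaling limits are proved under the following assumption. It says that the mean number of infected individuals reaches $n\lambda^2$ around time $T$, and grows at rate $\lambda$ there.

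\begin{assumption*}
For each $n$ we are given an index $j$, a realization of $\Gcal_j$, and numbers $\lambda\in(0,1]$ and $T>0$. Put $N=N_j$, $\Gamma=\Gamma_j$, $r=K-j$ and $\kappa=n\lambda^2/N$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item We have $r\to\infty$, $\lambda\to\theta$, $\lambda T\to\infty$, $\liminf N\lambda>0$ and $\limsup\lambda\Gamma<\infty$.
\item Either the rates are strictly critical, or $j=0$, $\theta=0$, $\max_k(|b_k-1|+|d_k-1|)\to0$, $-C\lambda\le g_k<\lambda$ for all $k$, and $\limsup g_1/\lambda<1$.
\item We have $h_{j+1}(t)\le C\kappa e^{\lambda(t-T)}$ for all $t\ge0$. For every $i\ge0$, $h_{j+1+i}(T+u/\lambda)/\kappa\to\theta^ie^u$ locally uniformly in $u$, with $0^0=1$.
\end{enumerate}
\end{assumption*}

Under (H), all probabilities are conditional on $\Gcal_j$. Iterating~\eqref{eq:step}, the first part of (H3) gives
\begin{equation}\label{eq:h}
h_{j+1+i}(t)\le C(C\lambda)^i\kappa e^{\lambda(t-T)},\qquad\max_{k>j}h_k(t)\le C\kappa e^{\lambda(t-T)}.
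\end{equation}
The second bound follows from the first if $\theta=0$, and from $h_{k+1}\le h_k$ if the rates are strictly critical. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:near}
In the setting of Theorem~\ref{thm:near}, \textup{(H)} holds with $j=0$, some $\lambda\sim\mu/\tau$ and some $T$.
\end{lemma}

\begin{lemma}\label{lem:crit}
Let the rates be strictly critical, $r\to\infty$ and $N/n\to0$. There are $\lambda\in(0,1]$ and $T$, depending only on $(n,r,N)$, such that
\[ \lambda\sim\min\{1,e(N/n)^{1/(r+1)}\},\qquad\lambda T\to\infty, \]
and \textup{(H3)} holds along any subsequence on which $\lambda$ converges.
\end{lemma}

\subsection{The additive martingale}

Assume (H). Put $v_{j+1}=1$ and $v_{k+1}=v_k(\lambda-g_k)/d_k$. For large $n$ we have $0<v_{k+1}\le v_k$ and $v_{j+1+i}\le(C\lambda)^i$. Also $v_{j+1+i}\to\theta^i$. The process
\[ V(s)=\frac{e^{-\lambda s}}N\sum_{k>j}v_k\hat a_k(s),\qquad s\ge\Gamma, \]
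is a martingale with mean at most one. Its predictable bracket grows at rate
\[ N^{-2}e^{-2\lambda s}\sum_{k>j}\hat a_k(s)\big(b_kv_k^2+d_k(v_k-v_{k+1})^2\big)\le4N^{-1}e^{-\lambda s}V(s). \]
Hence $V$ has a limit $W_n$, and
\begin{equation}\label{eq:V}
\E(W_n-V(s))^2\le\frac{4e^{-\lambda s}}{N\lambda},\qquad s\ge\Gamma.
\end{equation}

\begin{lemma}\label{lem:W}
Under \textup{(H)}, $\log W_n$ is tight. Suppose moreover that $j=0$. If $N\lambda\to\infty$, then $W_n\Rightarrow1$. If $\theta=0$, $N\lambda\to\alpha<\infty$ and $g_1/\lambda\to g$, then
\[ \big(\lambda\hat a_1(\cdot/\lambda),W_n\big)\Rightarrow\Big(F,\ \frac{1-g}\alpha\int_0^\infty e^{-s}F(s)\,\d s\Big), \]
where $F$ is the Feller diffusion with drift $g$ started at $\alpha$.
\end{lemma}

\begin{proof}
We have $W_n=N^{-1}\sum_\nu e^{-\lambda s_\nu}W^{(\nu)}$, where the $W^{(\nu)}$ are i.i.d., with mean one and variance at most $4/\lambda$. Since $\lambda s_\nu\le\lambda\Gamma$ is bounded, it suffices to treat the case $j=0$. Passing to a subsequence, there are three possibilities.

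If $N\lambda\to\infty$, apply Chebyshev's inequality.

Suppose that $\theta=0$, $N\lambda\to\alpha$ and $g_1/\lambda\to g<1$. The process
\[ NV(s)-e^{-\lambda s}\hat a_1(s)-(\lambda-g_1)\int_0^se^{-\lambda w}\hat a_1(w)\,\d w \]
is a martingale started at zero, whose bracket grows at rate at most $4v_2e^{-\lambda s}NV(s)$. Its variance is therefore at most $CN$. As $N\to\infty$, we get
\[ W_n-\frac{1-g_1/\lambda}{N\lambda}\int_0^\infty e^{-s}\lambda\hat a_1(s/\lambda)\,\d s\to0\quad\text{in }L^2. \]
The rescaled birth and death process $\lambda\hat a_1(\cdot/\lambda)$ converges weakly to $F$, see~\cite[Chapter~9]{EK}. The integrand has mean $N\lambda e^{-(1-g_1/\lambda)s}$, which controls the tail of the integral. This gives the stated limit, which is positive.

Suppose finally that $\theta>0$ and $N$ is constant. The rates are then strictly critical. For fixed $s$, $V(s)$ is a continuous function of $\lambda$. By~\eqref{eq:V}, each $W^{(\nu)}$ converges weakly to the corresponding limit with parameter $\theta$, which has mean one. Let $q<1$ be the probability that this limit vanishes. Conditioning on the first event gives $q=(q^2+q)/2$, so $q=0$.
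\end{proof}

\subsection{The numbers of entrants}

For strictly critical rates, $(N_j)$ is a Galton--Watson process whose offspring variable $Y\ge1$ satisfies $\E s^Y=1-\sqrt{1-s}$. Thus
\begin{equation}\label{eq:gf}
\E s^{N_j}=\big(1-(1-s)^{2^{-j}}\big)^m,
\end{equation}
as computed in~\cite{AK} for $m=1$. Doubly exponential growth for such processes goes back to Darling~\cite{Da}. We need bounds which are uniform in $j$ and $m$.

\begin{lemma}\label{lem:cascade}
For strictly critical rates, $\xi=\lim_j2^{-j}\log N_j$ exists almost surely, and $\P(\xi\le y)=(1-e^{-y})^m$. For an absolute constant $C$,
\[ \E|\log N_j-2^j\xi|\le C\quad(j\ge0),\qquad\E\sqrt{\Gamma_j/N_{j-1}}\le C\quad(j\ge1). \]
\end{lemma}

\begin{proof}
Given $N_j=N$, we have $\E e^{-qN_{j+1}}=(1-\sqrt{1-e^{-q}})^N$. For $z\ge1$, Markov's inequality with $q=1/(zN^2)$ gives $\P(N_{j+1}>zN^2)\le2z^{-1/2}$. With $q=z/N^2$ it gives $\P(N_{j+1}<N^2/z)\le e^{1-\sqrt{z/2}}$ for $z\le N^2$, and this probability is zero for larger $z$. Hence $\E|\log N_{j+1}-2\log N_j|\le C$. Summation gives the existence of $\xi$ and the first bound. Taking $s=1-\exp(-2^jy)$ in~\eqref{eq:gf} and letting $j\to\infty$ yields $\P(\xi<y)\le(1-e^{-y})^m\le\P(\xi\le y)$ for all $y>0$, which identifies the law.

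Each entrant to stage $i$ founds a critical birth and death process within that stage. Its duration and its number of generations each exceed $t$ with probability at most $C/t$. Let $\zeta_i$ be the maximum of their sum over the $N_{i-1}$ entrants. Then $\Gamma_j\le\zeta_1+\dots+\zeta_j$ and $\E(\sqrt{\zeta_i/N_{i-1}}\mid\Gcal_{i-1})\le C$. Since $N_{i+1}/N_i$ is an average of copies of $Y$, Jensen's inequality gives $\E(\sqrt{N_i/N_{i+1}}\mid\Gcal_i)\le\rho$, where $\rho=\E Y^{-1/2}<1$. For $i<j$, using $N_{i-1}\le N_i$,
\[ \E\sqrt{\zeta_i/N_{j-1}}\le\E\Big(\sqrt{\zeta_i/N_{i-1}}\sqrt{N_i/N_{j-1}}\Big)\le C\rho^{j-1-i}. \]
Sum over $i<j$ and add the term $i=j$.
\end{proof}

\section{Scaling limits}\label{sec:limit}

Throughout this section we assume (H). Put $X(t)=\int_0^tx$ and
\[ \bar x_n(u)=\frac{x(T+u/\lambda)}\lambda,\qquad\bar X_n(u)=X(T+u/\lambda),\qquad\bar I_{n,i}(u)=\frac{I_i(T+u/\lambda)}{n\lambda^{i+2}}. \]

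\begin{prop}\label{prop:core}
In probability, $\sup_{u\in\R}|\bar x_n(u)-y_\theta(u+\log W_n)|\to0$. For every $i\ge0$, in probability and locally uniformly in $u$,
\[ \bar I_{n,i}(u)-p_\theta(u+\log W_n)\prod_{l=K-i+1}^K(1-g_l/\lambda)\to0. \]
\end{prop}

We first show that $\bar I_{n,0}(u)$ is close to $W_n\exp(u-\bar X_n(u))$ for each $u$. We then deduce convergence on compact sets, and finally control the end of the epidemic.

\subsection{First moments}

For $\Gamma\le s\le t$, the branching property and (H3) give
\begin{equation}\label{eq:mean}
\E\sum_{k>j}\hat a_k(s)h_k(t-s)=\sum_\nu h_{j+1}(t-s_\nu)\le CN\kappa e^{\lambda(t-T)}.
\end{equation}
Recall that $N\kappa=n\lambda^2$. By~\eqref{eq:Gbound}, $h_k(1/\lambda)\ge\lambda^{-i}/C_i$ for $k\le K-i$. Applying~\eqref{eq:mean} with $t=s+1/\lambda$ gives
\begin{equation}\label{eq:EI}
\E I_i(s)\le C_in\lambda^{i+2}e^{\lambda(s-T)},\qquad s\ge\Gamma.
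\end{equation}
Evaluating~\eqref{eq:h} at $t=0$ gives $\kappa\lambda^i\ge e^{\lambda T}/C_i$. Therefore
\begin{equation}\label{eq:big}
N\le Cn\lambda^2e^{-\lambda T}\qquad\text{and}\qquad n\lambda^{i+3}=N\lambda\cdot\kappa\lambda^i\to\infty\quad(i\ge0).
\end{equation}
Counting births in the forest, $n\E x(t)\le N+2N\int_0^th_{j+1}$. Hence, for all $t\ge0$,
\begin{equation}\label{eq:Ex}
\E x(t)\le C\lambda e^{\lambda(t-T)},\qquad\E X(t)\le Ce^{\lambda(t-T)}.
\end{equation}

\subsection{The early phase}\label{sub:early}

Fix $u\in\R$ and $Q>\limsup\lambda\Gamma$. Put $t=T+u/\lambda$ and $S=Q/\lambda$, so that $\Gamma\le S\le t$ for large $n$. For $S\le s\le t$, let
\[ U(s)=\sum_{k=j+1}^Ka_k(s)h_k(t-s),\qquad\hat U(s)=\sum_{k=j+1}^K\hat a_k(s)h_k(t-s). \]
We claim that
\begin{equation}\label{eq:early}
U(S)/(N\kappa)-e^uV(S)\to0\quad\text{in probability.}
\end{equation}

Let $\eta=\lambda e^{-\lambda T/2}$. By~\eqref{eq:Ex}, $\P(x(S)>\eta)\to0$. Each entrant is $\eta$-good with probability at least $1-\eta\Gamma$. Keeping only marks above $\eta$ in its subtree replaces $b_k$ by $(1-\eta)b_k$. By~\eqref{eq:G}, this multiplies the means up to time $S$ by at least $e^{-2\eta S}$. So the individuals which are not $\eta$-good contribute at most $\eta(\Gamma+2S)\E\hat U(S)=o(N\kappa)$ to $\E\hat U(S)$. By~\eqref{eq:good}, it suffices to prove~\eqref{eq:early} with $\hat U$ in place of $U$.

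For $s\le S$ put $\Delta_k(s)=h_k(t-s)/\kappa-v_ke^{u-\lambda s}$, so that
\[ \hat U(S)/\kappa-e^uNV(S)=\sum_{k>j}\hat a_k(S)\Delta_k(S). \]
By~\eqref{eq:h} and (H3), the quantity $\sup_{s\le S}|\Delta_{j+1+i}(s)|$ is at most $C(C\lambda)^i$ and tends to zero for each $i$. In this paragraph constants may depend on $u$ and $Q$. The contribution of the $\nu$th subtree to $\sum_k\hat a_k(s)\Delta_k(s)$ is a martingale on $[s_\nu,S]$, started at $\Delta_{j+1}(s_\nu)=o(1)$. By~\eqref{eq:Gbound}, the expected growth rate of its bracket is at most
\[ C\sum_{i\ge0}\frac{(2Q/\lambda)^i}{i!}\sup_{s\le S}\big(\Delta_{j+1+i}(s)^2+\Delta_{j+2+i}(s)^2\big). \]
The $i$th term is at most $C(C\lambda)^i/i!$. Each term tends to zero: by this bound if $\theta=0$ and $i\ge1$, and by the convergence of $\Delta$ otherwise. So the sum tends to zero. The subtrees are independent, hence $\sum_k\hat a_k(S)\Delta_k(S)$ has mean $o(N)$ and variance $o(N/\lambda)=o(N^2)$. This proves~\eqref{eq:early}.

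\subsection{From the early phase to the outbreak}

Since $h_k'=g_kh_k+d_kh_{k+1}$, the drift of $U$ is
\[ \sum_ka_k\big(-h_k'+b_k(1-x)h_k+d_k(h_{k+1}-h_k)\big)=-x\sum_kb_ka_kh_k=-x\beta U. \]
Here $h_k$ is evaluated at $t-s$, and $\beta(s)$ is a weighted average of the $b_k$, so that $\beta\to1$ uniformly. Consequently
\begin{equation}\label{eq:M}
M(s)=\exp\Big(\int_S^sx\beta\Big)U(s),\qquad S\le s\le t,
\end{equation}
is a martingale, with $M(S)=U(S)$ and $M(t)=\exp(\int_S^tx\beta)I_0(t)$.

Fix $R>0$ and let $\sigma=\inf\{s\ge S:X(s)\ge R\}$. Before time $\sigma$, the bracket of $M$ grows at rate at most $Ce^{4R}\sum_k\hat a_k(h_k^2+h_{k+1}^2)$. In each square, bound one factor by $C\kappa e^{u-\lambda s}$, using~\eqref{eq:h}. By~\eqref{eq:step} and~\eqref{eq:mean}, the remaining sum $\sum_k\hat a_k(h_k+h_{k+1})$ has mean at most $CN\kappa e^u$. Integrating over $s\ge S$, we obtain
\begin{equation}\label{eq:var}
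\E\Big(\frac{M(t\wedge\sigma)-M(S)}{N\kappa}\Big)^2\le\frac{Ce^{4R+2u-Q}}{N\lambda},
\end{equation}
where $C$ does not depend on $Q$ or $R$.

By~\eqref{eq:Ex}, $\P(\sigma\le t)\le Ce^u/R$, and $\int_S^tx\beta-X(t)\to0$ in probability. Combine~\eqref{eq:V}, \eqref{eq:early} and~\eqref{eq:var}, and let $n\to\infty$, then $Q\to\infty$, then $R\to\infty$. For every $u\in\R$ this gives
\begin{equation}\label{eq:point}
e^{\bar X_n(u)}\bar I_{n,0}(u)-e^uW_n\to0\quad\text{in probability.}
\end{equation}

\subsection{Tightness and identification of the limit}

Consider a compact interval of values of $u$. The drift of $I_i$ is $\sum_{k\le K-i}(g_k-xb_k)a_k+\sum_{k<K-i}d_ka_k$. By (H2), the drifts of $\bar x_n$ and $\bar I_{n,i}$ are therefore
\begin{gather*}
(1+o(1))(1-\lambda\bar x_n)\bar I_{n,0},\\
(g_{K-i}/\lambda-\bar x_n)\bar I_{n,i}+\bar I_{n,i+1}+o(1)\,(\bar x_n\bar I_{n,i}+\bar I_{n,i+1}),
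\end{gather*}
where the terms $o(1)$ have deterministic bounds. By~\eqref{eq:EI} and~\eqref{eq:Ex}, their martingale parts have expected brackets $O(1/(n\lambda))$ and $O(1/(n\lambda^{i+3}))$. These vanish by~\eqref{eq:big}.

The supremum of $\bar x_n$ on the interval is tight, by monotonicity and~\eqref{eq:Ex}. By~\eqref{eq:EI}, the initial value and the integral of every $\bar I_{n,i}$ are tight. The form of the drift then shows that the supremum of every $\bar I_{n,i}$ is tight. So the suprema of the drifts are tight as well, and all these processes are tight with continuous limit points.

Take a subsequence along which $g_{K-i}/\lambda\to\bar g_i$ for every $i$, and
\[ (W_n,\bar X_n,\bar x_n,(\bar I_{n,i})_i)\Rightarrow(W,\bar X,\bar x,(\bar I_i)_i). \]
Then $W>0$ by Lemma~\ref{lem:W}, and $\bar x(-\infty)=\bar X(-\infty)=0$ by~\eqref{eq:Ex}. By~\eqref{eq:point} and continuity, $\bar I_0(u)=We^{u-\bar X(u)}$ for all $u$. Moreover,
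\[ \bar X'=\bar x,\qquad\bar x'=(1-\theta\bar x)\bar I_0,\qquad\bar I_i'=(\bar g_i-\bar x)\bar I_i+\bar I_{i+1}. \]
It follows that $1-\theta\bar x>0$, that $\bar x(u)\sim We^u$ as $u\to-\infty$, and that $\bar I_0'=(1-\bar x)\bar I_0=\Phi_\theta'(\bar x)\bar x'$. Hence $\bar I_0=\Phi_\theta(\bar x)$. By uniqueness in~\eqref{eq:ODE}, $\bar x=y_\theta(\cdot+\log W)$ and $\bar I_0=p_\theta(\cdot+\log W)$.

Finally, if $\bar I_i'=(1-\bar x)\bar I_i$, then $\bar I_{i+1}=(1-\bar g_i)\bar I_i$, and $\bar I_{i+1}$ satisfies the same linear equation. Induction on $i$ proves the locally uniform form of Proposition~\ref{prop:core}.

\subsection{The end of the epidemic}

Since $\bar x_n$ is nonnegative and nondecreasing, it remains to show that $\P(\bar x_n(\infty)>z_\theta+\epsilon)\to0$ for every $\epsilon>0$. If $\theta=1$ this is clear, because $\bar x_n\le1/\lambda$.

Let $\theta<1$, and choose $\delta>0$ with $1+\delta<z_\theta$. Keep $S=Q/\lambda$ as above. For $u_1>0$ define
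\[ \Ecal=\big\{\bar x_n(u_1)\ge1+\delta,\ \ \bar X_n(u_1)-X(S)\ge(1+\delta)u_1\big\}. \]
The convergence already proved gives $\lim_{u_1\to\infty}\liminf_n\P(\Ecal)=1$. On $\Ecal$, we have $\bar X_n(u)-X(S)\ge(1+\delta)u$ for all $u\ge u_1$.

The martingale~\eqref{eq:M} is defined for every terminal time $t=T+u/\lambda\ge S$, and its mean is at most $CN\kappa e^u$ by~\eqref{eq:mean}. Since $\beta\ge\min_kb_k\to1$, for large $n$ and all $u\ge u_1$ we get
\[ \E(\bar I_{n,0}(u);\Ecal)\le Ce^{-\delta u/2}. \]
The event $\Ecal$ is determined by time $T+u_1/\lambda$, and the drift of $\bar x_n$ is at most $2\bar I_{n,0}$. Therefore
\[ \E(\bar x_n(\infty)-\bar x_n(u_1);\Ecal)\le C\delta^{-1}e^{-\delta u_1/2}. \]
Letting $n\to\infty$ and then $u_1\to\infty$ completes the proof of Proposition~\ref{prop:core}. \qed

\subsection{Proof of Theorem~\ref{thm:near}}

Apply Proposition~\ref{prop:core} with the parameters of Lemma~\ref{lem:near}, and put $t_n=T/\tau$. We have $\theta=0$, $\lambda\tau\to\mu$ and $A_n(t)=\mu y_0(\mu t+\log W_n)$. This gives (i). It also gives (ii), since $a_{K-i}=I_i-I_{i+1}$ and $I_{i+1}$ is of order at most $n\lambda^{i+3}$.

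Lemma~\ref{lem:W}, with $\alpha=\mu a$ and $g=\gamma_1/\mu$, gives (iii) with $\hat a_1$ in place of $a_1$, after rescaling time and space by $\mu$. To replace $\hat a_1$ by $a_1$, take $S$ and $\eta$ as in Section~\ref{sub:early}, and let $\hat a_1^\eta$ count the $\eta$-good individuals in stage one. With probability tending to one, $\hat a_1^\eta\le a_1\le\hat a_1$ on $[0,S]$. The process $e^{-g_1s}(\hat a_1-\hat a_1^\eta)$ is a nonnegative submartingale, with mean at most $2\eta Sm=o(m)$ at time $S$. Doob's inequality concludes the proof. \qed

\section{Asymptotic behavior of the outbreak size}\label{sec:size}

In this section the rates are strictly critical and $L=\log n$. We first find the stage from which Proposition~\ref{prop:core} can be applied. We then treat the case where only boundedly many stages are left.

\subsection{The decisive stage}

For $0\le j\le K$ put
\[ f_j=\frac{L-2^j\xi}{K+1-j},\qquad\lambda_j=\Big(\frac{N_j}n\Big)^{1/(K+1-j)}. \]
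For $j<K$ we have
\[ f_{j+1}-f_j=\frac{f_j-2^j\xi}{K-j},\qquad f_j\le2^j\xi\iff2^j(K+2-j)\xi\ge L. \]
Let $J$ be the first $j<K$ for which the last inequality holds, and $J=K$ if there is none. The sequence $2^j(K+2-j)$ grows by a factor at least $4/3$ at each step. Hence $f_j$ is maximal at $J$, and $\Lambda=\min(1,e^{1-f_J})$. Moreover,
\begin{equation}\label{eq:J}
f_J\le2^J\xi\quad\text{if }J<K,\qquad2^{J-1}\xi<f_J\ \text{ and }\ 2^J\xi<2L/3\quad\text{if }J\ge1.
\end{equation}
For $D\ge1$, let $\Acal_j\in\Gcal_j$ be the event that
\[ N_j\le\max(m,Dn^{2/3}),\qquad\lambda_j\Gamma_j\le D,\qquad\text{and either }\lambda_jN_j\ge1/D\text{ or }j=K. \]

\begin{lemma}\label{lem:J}
For every $\epsilon>0$ there is $D$ with the following property. For all $n,K,m$, there is a deterministic set $\Jcal$ of at most $D$ indices such that, with probability at least $1-\epsilon$, we have $J\in\Jcal$, the event $\Acal_J$ occurs, and
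\begin{equation}\label{eq:compare}
\Big|\log\frac\Lambda{\min(1,e\lambda_J)}\Big|\le\frac D{K+1-J}.
\end{equation}
Under~\eqref{eq:many}, $K-\max\Jcal\to\infty$.
\end{lemma}

\begin{proof}
Choose $D_1$, independent of $m$, such that $\xi/\log(1+m)\in[1/D_1,D_1]$ with probability at least $1-\epsilon/2$. Let $\Jcal$ be the set of values taken by $J$ for such $\xi$. Multiplying $\xi$ by $4/3$ changes $J$ by at most one, so the size of $\Jcal$ is bounded in terms of $D_1$. The last assertion is immediate from the definition of $J$.

By Lemma~\ref{lem:cascade} and a union bound, there is $D_2$ such that the following holds with probability at least $1-\epsilon/2$. For all $j\in\Jcal$ we have $|\log N_j-2^j\xi|\le D_2$, and for all $j\in\Jcal\setminus\{0\}$ we have $\log\Gamma_j\le2^{j-1}\xi+D_2$. On both events, $|\log\lambda_J+f_J|\le D_2/(K+1-J)$. This gives~\eqref{eq:compare}. Together with~\eqref{eq:J}, $N_0=m$ and $\Gamma_0=0$, it also gives $\Acal_J$ for $D$ large enough.
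\end{proof}

\subsection{Boundedly many stages left}

\begin{lemma}\label{lem:bounded}
Fix $r\ge0$ and $D\ge1$, and let $j=K-r$. The conditional laws of $\log(Z/(n\lambda_j))$ given $\Gcal_j$ are tight, uniformly in $n,K,m$ and in the realization in $\Acal_j\cap\{N_j\le n\}$.
\end{lemma}

\begin{proof}
Condition on $\Gcal_j$ and write $N=N_j$, $\Gamma=\Gamma_j$ and $\lambda=\lambda_j\le1$. Thus $n\lambda=N\lambda^{-r}$. Fix $\epsilon\in(0,1)$ and put
\[ t=\epsilon/\lambda,\qquad S=\Gamma+t,\qquad c=\epsilon^{r+1}/(5\,r!),\qquad\eta=c\lambda. \]
Let $B$ count the entrants, together with the individuals born in their subtrees, in stages $j+1,\dots,K$, within time $t$ of the entrance. Then $\E B=NH_{r+1}(t)\ge n\lambda\epsilon^r/r!$.

If $r=0$, then $B=N$. If $r\ge1$, consider one subtree, measure time from its entrance, and freeze individuals on reaching stage $K+1$. Then $\sum_{k=j+1}^{K+1}\hat a_k(s)H_{K+2-k}(t-s)$ is a martingale, whose value at time $t$ is the contribution of that subtree to $B$. Its bracket grows at rate at most $2H_{r+1}(t)$ times its value. Hence $\mathrm{Var}(B)\le2NtH_{r+1}(t)^2$, and
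\[ \P(B<\E B/2)\le8t/N\le8D\epsilon. \]
As in Section~\ref{sub:early}, the expected number of individuals counted in $B$ which are not $\eta$-good is at most $\eta(\Gamma+t+1)\E B\le c(D+2)\E B$. So with probability at least $1-11D\epsilon$, at least $\E B/4>\eta n$ of them are $\eta$-good. By~\eqref{eq:good} this forces $x(S)>\eta$, and in particular $Z>cn\lambda$.

On $\{x(S)>\eta\}$, all real individuals born after time $S$ have marks above $\eta$. An individual in stage $k$ has on average $\eta^{-(K+1-k)}$ descendants born in stages $\le K$ through such marks, itself included. Since $S\le(D+1)/\lambda$,
\[ \E(Z;x(S)>\eta)\le NH_{r+1}(S)+N\sum_{i=0}^{r-1}\frac{S^i}{i!}\,\eta^{-(r-i)}\le C_{r,D,\epsilon}\,n\lambda. \]
Markov's inequality gives the upper bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

If the theorem fails, there are $\epsilon>0$ and a sequence of parameters along which $|\log(Z/(n\Lambda))|$ exceeds, with probability at least $2\epsilon$, a threshold tending to infinity. We may assume that $m/n$ is bounded away from zero or tends to zero.

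In the first case $Z/n\in[m/n,1]$ and $1\ge\Lambda\ge\min(1,e^{\xi-L})$. Since $\xi-\log m$ is tight, this is a contradiction.

In the second case, take $D$ and $\Jcal$ from Lemma~\ref{lem:J}. Along a subsequence, $\Jcal$ has constant size, and for each of its elements $j$ the difference $K-j$ is constant or tends to infinity. By~\eqref{eq:compare}, it suffices to show for each such $j$ that $\log(Z/(n\lambda_j))$ is conditionally tight along every sequence of realizations in $\Acal_j$. Note that $N_j/n\to0$ on $\Acal_j$. If $K-j$ is constant, this is Lemma~\ref{lem:bounded}. Otherwise take $\lambda$ and $T$ from Lemma~\ref{lem:crit}. Then $\lambda$ is of the same order as $\lambda_j$, and (H) holds along any subsequence on which $\lambda$ converges. Along it, Proposition~\ref{prop:core} gives $Z\sim z_\theta n\lambda$. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

We first show that $\Lambda\to\theta$. Since $\xi-\log m$ is tight, $f_0\to\omega$ in probability. If $\omega=\infty$, then $f_J\ge f_0\to\infty$. If $\omega<\infty$, note that for $1\le j\le J$,
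\[ 2^{j-1}\xi<f_j\le f_0\,\frac{K+1}{K+1-j}. \]
As $1/\xi$ is tight, $J$ is tight, and so $f_J\to\omega$. In both cases $\Lambda\to\theta$ in probability.

Fix $\epsilon>0$ and take $D$ and $\Jcal$ from Lemma~\ref{lem:J}. By~\eqref{eq:compare}, there is a deterministic $\delta_n\to0$ such that we may add the requirement $|\min(1,e\lambda_j)-\theta|\le\delta_n$ to $\Acal_j$, at the cost of an event of vanishing probability. For each $j\in\Jcal$, Lemma~\ref{lem:crit} then provides $\Gcal_j$-measurable $\lambda$ and $T$ for which (H) holds along every sequence of realizations in $\Acal_j$. Hence the conclusions of Proposition~\ref{prop:core} hold on $\Acal_j$. The products appearing there are equal to one.

On the event of Lemma~\ref{lem:J}, we have $\Lambda/\lambda\to1$ when $j=J$. As $y_\theta$ is continuous and strictly increasing, it follows that $\lambda(\Theta-T)+\log W_n\to0$ in probability on this event. Substituting in Proposition~\ref{prop:core} gives the theorem, since $\Jcal$ has bounded size and $\epsilon$ is arbitrary. \qed

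\subsection{Proof of Corollary~\ref{cor:one}}

By Theorem~\ref{thm:size}, $\log Z-\min(L,L+1-f_J)$ is tight. In case (i), $J=K$ with probability tending to one, and $L-f_K=2^K\xi$. Case (ii) follows by writing $j=K-r$ in $f_J=\max_jf_j$. Case (iv) is Theorem~\ref{thm:all} with $\omega=1/\alpha$.

In case (iii), Theorem~\ref{thm:all} gives $Z\sim2n\Lambda\sim2en\exp(-f_J)$, and $f_J\le L/(K+1-J)=o(L)$. Restrict $\xi$ to a compact subset of $(0,\infty)$ and put $r=K-J$. For large $n$ we have $1\le J<K$ and
\[ 2^{J-1}(r+3)\xi<L\le2^J(r+2)\xi. \]
In particular $J=O(\log L)$. The maximum $f_J$ is a continuous, decreasing, piecewise linear function of $\xi$, and the absolute value $2^J/(r+1)$ of its slope is of order $L/r^2$. If $K/\sqrt L\to\infty$, this slope tends to zero uniformly. Along a subsequence with $K=O(\sqrt L)$, it stays bounded away from zero. This proves the criterion for concentration.

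Suppose now that $\liminf K/\sqrt L>0$, and put $y=\log_2(L/(K\xi))$. Uniformly over $j\ge0$ with $2^j\xi\le4L/K$,
\[ f_j=\frac L{K+1}+\frac L{K^2}\big(j-2^{j-y}\big)+O\Big(\frac{L\log^2L}{K^3}\Big), \]
and the error tends to zero. This range contains $J$. It also contains $\lceil y\rceil$, at which $j-2^{j-y}$ takes its maximal value $\varphi(y)$. The last formula of (iii) follows. \qed

\section{Open questions}\label{sec:open}

Theorems~\ref{thm:size} and~\ref{thm:all} concern strictly critical rates. For near-critical rates we have not treated small initial conditions, nor the equality case $\mu=\max(0,\gamma_1)$ of Theorem~\ref{thm:near}. If $\mu=\gamma_1>0$ and $a<\infty$, the first stage has the largest growth rate but may die out, and we expect the rescaled outbreak size to have a limit with up to two atoms.

We have also not identified the fluctuations of $Z$ in Theorem~\ref{thm:near}. In the strictly critical intermediate regime, multiplying $W$ by a constant changes the growth rate at the time of the outbreak by a relative amount of order $1/K$, which suggests fluctuations of that relative order. Finally, all our statements hold in probability or in law. They do not determine $\E Z$, the subject of the conjecture in~\cite{AK}, since this mean may be governed by rare outbreaks.

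\appendix

\section{Proof of Lemmas~\ref{lem:near} and~\ref{lem:crit}}

\subsection{Proof of Lemma~\ref{lem:near}}

We use the following facts. Convolutions of log-concave functions are log-concave. A log-concave probability density $q$ with standard deviation $\sigma$ satisfies
\begin{equation}\label{eq:logc}
\frac1{\sqrt{12}\,\sigma}\le\sup q\le\frac1\sigma,\qquad|\text{mean}-\text{mode}|\le\sqrt3\,\sigma,
\end{equation}
see~\cite{BC} for the first statement and~\cite{JR} for the second.

Let $G=G_{1,K}$. For $\lambda>\max_kg_k$, formula~\eqref{eq:G} gives
\begin{equation}\label{eq:tilt}
G(t)=e^{\lambda t}q_\lambda(t)\,\frac{d_1\cdots d_{K-1}}{\prod_{k=1}^K(\lambda-g_k)},
\end{equation}
where $q_\lambda$ is the density of a sum of independent exponential variables with rates $\lambda-g_k$. The function $G$ is analytic and log-concave, and $(\log G)'$ decreases strictly from $\infty$ to $\max_kg_k$. Let $T(\lambda)$ be the time at which $(\log G)'=\lambda$. This is the mode of $q_\lambda$. The ratio
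\[ R(\lambda)=\frac{mG(T(\lambda))}{n\lambda^2} \]
is continuous and decreasing for $\lambda>\max(0,\max_kg_k)$. It tends to infinity at the left end of this interval and to zero at the right end. From now on let $\lambda$ be the root of $R=1$ and $T=T(\lambda)$, so that $G(T)=\kappa$.

Fix $w>\max(0,\gamma^*)$. The standard deviation of $q_{w/\tau}$ is of order $\tau\sqrt K$. By~\eqref{eq:logc},
\[ T(w/\tau)=\tau\sum_k\frac1{w-\gamma_{n,k}}+O(\tau\sqrt K). \]
Insert this in~\eqref{eq:tilt}, and use~\eqref{eq:logc} again together with $m\tau^{K+1}/n=e^{o(K)}$ and $d_1\cdots d_{K-1}=e^{o(K)}$. We obtain
\[ \log R(w/\tau)=K\Psi(w)+o(K). \]
Now $\Psi'(w)=-\int w(w-\gamma)^{-2}\pi(\d\gamma)<0$. So for large $n$ we have $\lambda\tau<w$ if $w>\mu$, and $\lambda\tau>w$ if $\max(0,\gamma^*)<w<\mu$. As also $\lambda\tau>\max(0,\max_k\gamma_{n,k})$, we conclude that $\lambda\tau\to\mu$. Moreover $T\ge T(w/\tau)\ge\tau K/C$ for any fixed $w>\mu$. Since $\mu>\max(0,\gamma_1)$, this proves (H1) and (H2).

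By log-concavity, $G(t)\le\kappa e^{\lambda(t-T)}$ for all $t$. By~\eqref{eq:step},
\[ 0\le h_1(t)-G(t)\le\sum_{i\ge1}(C\lambda)^i\kappa e^{\lambda(t-T)}\le C\lambda\kappa e^{\lambda(t-T)}. \]
This gives the bound in (H3). Because $\theta=0$, the limits for $i\ge1$ follow from~\eqref{eq:h}. For $i=0$ it remains to show that $q_\lambda(T+u/\lambda)/q_\lambda(T)\to1$ locally uniformly.

Write $q_\lambda=q^{(1)}*q^{(2)}$, each factor involving at least $\lfloor K/2\rfloor$ of the exponential variables. Let $\sigma_1,\sigma_2,\sigma$ be the standard deviations of $q^{(1)},q^{(2)},q_\lambda$. All rates are at most $C\lambda$, so $\min(\sigma_1,\sigma_2)\ge\sqrt K/(C\lambda)$. Also $\max(\sigma_1,\sigma_2)\ge\sigma/\sqrt2$. The total variation of the unimodal function $q^{(1)}$ is $2\sup q^{(1)}$. Hence, by~\eqref{eq:logc},
\[ \sup|q_\lambda'|\le2\sup q^{(1)}\sup q^{(2)}\le\frac2{\sigma_1\sigma_2}\le\frac{C\lambda}{\sqrt K}\,q_\lambda(T), \]
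which gives the claim. \qed

\subsection{Proof of Lemma~\ref{lem:crit}}

Let $\ell_r=H_r'/H_r=H_{r-1}/H_r$. For $t>0$,
\[ \ell_r(t)=\frac\Sigma{1+\Sigma},\qquad\text{where }\Sigma=\sum_{i=1}^{r-1}\frac{(r-1)\cdots(r-i)}{t^i}. \]
So $\ell_r$ is decreasing, and $H_r$ is log-concave. Comparing $\Sigma$ with a geometric series gives $\ell_r(t)\le\min(1,r/t)$. Conversely, let $p=\lfloor\sqrt r\rfloor$ and $s=(1-p/r)\min(1,r/t)$. Then $\Sigma\ge s+\dots+s^p$, so $\ell_r(t)\ge sp/(p+1)$. Thus
\begin{equation}\label{eq:ell}
\ell_r(t)\sim\min(1,r/t)\quad\text{as }r\to\infty,\text{ uniformly in }t.
\end{equation}

Let $T$ be the unique solution of $NH_r(T)=n\ell_r(T)^2$, and put $\lambda=\ell_r(T)$. Then $h_{j+1}(T)=H_r(T)=\kappa$, and log-concavity gives $H_r(t)\le\kappa e^{\lambda(t-T)}$. If $T$ stayed bounded along a subsequence, then so would $n/N$, by~\eqref{eq:ell}. Hence $T\to\infty$ and $\lambda T\sim\min(T,r)\to\infty$. For fixed $i$, it now follows from~\eqref{eq:ell} that $\ell_{r-i}(T+u/\lambda)\sim\lambda$ locally uniformly in $u$. Therefore $H_{r-i}(T+u/\lambda)\sim\kappa\lambda^ie^u$, which proves (H3).

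It remains to estimate $\lambda$. If $T\ge r$, then $\lambda\sim r/T$, and $H_r(T)$ lies between $T^{r-1}/(r-1)!$ and $r$ times this quantity. Stirling's formula gives
\[ n/N=H_r(T)/\lambda^2=(eT/r)^{r+1}e^{o(r)}, \]
that is, $e(N/n)^{1/(r+1)}\sim\lambda\le1$. If $T<r$, then $\lambda\to1$ and $n/N\sim H_r(T)\le e^r$, so $e(N/n)^{1/(r+1)}\ge1-o(1)$. In both cases $\lambda\sim\min\{1,e(N/n)^{1/(r+1)}\}$. \qed

\end{document}
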